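\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{openprob}{Open Problem}
\theoremstyle{definition}
\newtheorem{algdef}{Algorithm}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\Alg}{\textsc{Alg}}
\newcommand{\Opt}{\textsc{Opt}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Scheduling Stochastic Jobs for Every Deadline at Once}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study preemptive scheduling of jobs with random sizes on one machine.
Finishing job $j$ at time $C_j$ costs $w_jf(C_j)$, where $f$ is an arbitrary nondecreasing function, and we wish to minimize the expected total cost.
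The Gittins rule is optimal when $f$ is linear, and there is an approximation scheme when sizes are deterministic.
For random sizes and general $f$, to our knowledge, no constant-factor approximation was known, even when $f$ is a single deadline.

We first show that index rules have unbounded ratio, and that no nonpreemptive policy is good for all $f$.
We then give a deterministic polynomial-time policy whose ratio is $8(e+1)/(e-1)<17.32$ for every $f$ simultaneously.
It uses no speed augmentation and no assumption on the shape of the distributions.
The guarantee extends to unreliable machines, multi-stage jobs and out-tree precedence constraints.
For power costs $f(t)=t^p$ we also give an approximation scheme.
Finally, we show that even an exponential approximation becomes NP-hard if jobs have individual due dates or if there is a second machine.
\end{abstract}

\section{Introduction}

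We consider a single machine that must finish a set of jobs whose sizes are known only in distribution.
The scheduler learns about a job by working on it, and may set it aside if the news is bad.
If delay has a constant price per unit of time, then the Gittins index rule is optimal \cite{sevcik,gittins}.
Often the price is not constant: a shipment leaves on a fixed day, a penalty starts after a grace period, or the machine goes down for a week.
Can an efficient policy stay close to optimal for costs like these?

\paragraph{The problem.}
Job $j$ has a weight $w_j$ and an independent random size $P_j$.
Given a nondecreasing function $f$, the goal is to minimize $\E\sum_j w_jf(C_j)$, where $C_j$ is the completion time of $j$.
The benchmark is the best adaptive preemptive policy.
Special cases include the expected weight of jobs that miss a common due date, their expected weighted tardiness, and weighted completion time on a machine that breaks down.

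The deterministic problem is well understood.
Epstein et al.~\cite{epstein} found one sequence that is within a factor $4$ of optimal for all $f$, and Megow and Verschae~\cite{mv} gave an approximation scheme for any given $f$.
Stochastic versions have been studied since at least the 1980s, but the results we know require special distributions or special costs (see Section~\ref{sec:related}).

\paragraph{Rare events.}
Suppose $f$ is a deadline that is almost always met.
The whole cost then comes from an event whose probability may be exponentially small.
We cannot discard unlikely outcomes, and we cannot waste even one step of processing.
For the same reason, approximations for the weight \emph{finished} by a deadline say nothing about the weight left \emph{unfinished}.

\subsection{Results}

\paragraph{Index rules and nonpreemptive policies.}
One might adjust the Gittins index to account for $f$ and the clock.
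One might instead imitate the deterministic solution and run the jobs one after another.
Section~\ref{sec:attempts} shows that the first approach loses a factor $\Omega(\sqrt n)$ on $n$ jobs, and that the second loses $\Omega(n)$ for some $f$.

\paragraph{A universal policy.}
Our policy holds back a small reserve of low-index jobs at every scale of weight.
Section~\ref{sec:capped} develops the accounting needed to analyze it, and Section~\ref{sec:main} proves the following.

\begin{theorem*}[Main result]
There is a deterministic polynomial-time policy whose expected unfinished weight, at every time $t$, is at most $8\frac{e+1}{e-1}<17.32$ times the minimum that any policy can achieve at time $t$.
It is therefore a $17.32$-approximation for $\E\sum_jw_jf(C_j)$ for all nondecreasing $f\ge0$ at once.
\end{theorem*}

Some constant loss is necessary: no deterministic policy has such a guarantee with a factor below $4$, even for deterministic sizes \cite{epstein}.

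\paragraph{Beyond the main result.}
Section~\ref{sec:seconds} asks whether one can get a better ratio or handle a larger model.
For power costs the ratio can be made arbitrarily close to one.

\begin{theorem*}
For every fixed $p>0$, minimizing $\E\sum_jw_jC_j^p$ has a polynomial-time approximation scheme.
\end{theorem*}

The two most natural extensions of the model, however, are intractable.

\begin{theorem*}
If jobs have individual due dates, or if there are two machines and a common due date, then approximating the expected weight of late jobs within $2^{\mathrm{poly}(n)}$ is NP-hard.
\end{theorem*}

\subsection{Related Work}\label{sec:related}

\paragraph{Deterministic sizes.}
The closest work is that of Epstein et al.~\cite{epstein}.
They control the unfinished weight at all times by solving knapsack problems with doubling weight budgets, and we take both this goal and the doubling from them.
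Megow and Verschae~\cite{mv} fill a schedule from the back with light jobs in reverse order of Smith's ratio.
Our policy fills its reserves in the same way, with the Gittins index as the ratio.
Both papers fix the sequence in advance from known sizes, whereas our reserves change as information arrives.
H\"ohn and Jacobs~\cite{hj} determine the ratio of Smith's rule for convex and concave $f$.
With deterministic sizes, constant factors are possible even when each job has its own cost function \cite{bp,cmsv}.
Our hardness result shows that this does not carry over to random sizes.

\paragraph{Random sizes.}
Optimal policies for due dates and breakdowns are known under conditions such as exponential or stochastically ordered sizes, or particular breakdown processes \cite{pinedo,glazebrook,birge}; see the book \cite{cwz}.
Exactly optimal static index rules are essentially limited to linear and exponential costs \cite{rs}.
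For queues with time-varying holding costs, there are heavy-traffic results \cite{vm}, Whittle index heuristics \cite{li}, and an optimal index policy for a two-class problem \cite{guru}.

Stochastic knapsack \cite{dgv} and finite-horizon Markovian bandits \cite{gkmr,ma} have constant-factor approximations for the reward collected by a deadline, which is the complementary objective.
Sellke and Valiant~\cite{sv} prove an all-horizons guarantee for a different loss, the number of mistakes in Bayesian bandits.
Earlier hardness results include inapproximability for correlated scenarios \cite{kz} and \#P-hardness for independent jobs on parallel machines \cite{mpuz}.

\paragraph{Capped values.}
Charging each step the smallest index seen so far goes back to Weber~\cite{weber}.
In costly search, this is the amortization of Kleinberg, Waggoner and Weyl~\cite{kww}, which Bowers and Waggoner~\cite{bw} construct by backward induction for nested boxes.
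We use the same construction, with weight removed per step in place of value.
For ordinary jobs, the resulting identity (Lemma~\ref{lem:mean}) is essentially that of Scully, Grosof and Harchol-Balter~\cite{sgh}.
Lemma~\ref{lem:tail} uses the classical tail argument for variables that are new better than used in expectation \cite{barlow}.
What is new in the main proof is the policy and its pathwise comparison with an arbitrary competitor (Lemmas~\ref{lem:reserve} and~\ref{lem:compare}).

\section{Preliminaries}

\subsection{Model \& Notation}

There are $n$ jobs.
Job $j$ has a weight $w_j>0$ and an independent positive integer size $P_j$, whose distribution is given as a finite vector of probabilities.
In each step a policy processes one unit of one job, or idles, and sees whether that job has finished.
It may use its past observations and private randomness.
``Time $t$'' is the moment after $t$ steps.

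Let $W^\pi(t)$ be the total weight of unfinished jobs at time $t$ under policy $\pi$.
We assume $f(0)=0$, since adding a nonnegative constant to $f$ only improves approximation ratios.
Then
\begin{equation}\label{eq:cost}
\sum_jw_jf(C_j)=\sum_{t\ge0}\bigl(f(t+1)-f(t)\bigr)\,W^\pi(t).
\end{equation}

\begin{definition}
A policy \Alg{} is \emph{$\alpha$-universal} if $\E W^{\Alg}(t)\le\alpha\,\E W^\pi(t)$ for every time $t$ and every policy $\pi$.
\end{definition}

By \eqref{eq:cost}, an $\alpha$-universal policy is an $\alpha$-approximation for every $f$.

\paragraph{Tasks.}
We prove the main result in a more general model, a finite version of the branching bandits of Weiss~\cite{weiss}.
There is a finite ordered set of \emph{types}.
A task of type $s$ has weight $w(s)>0$ and takes one step.
Processing it replaces it by a random, possibly empty, list of \emph{children} of later types.
This list is drawn independently from an explicitly given distribution that depends on $s$.
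We require that \emph{the total weight of the children never exceeds the weight of the parent}.
An instance starts with a list of available tasks, and $W^\pi(t)$ is the total weight available at time $t$.
In particular, $W^\pi(t)$ is nonincreasing in $t$.

An ordinary job is a chain of tasks of weight $w_j$.
Type $(j,x)$ has the single child $(j,x+1)$ with probability $\Pr[P_j>x+1\mid P_j>x]$, and otherwise has none.
The model also covers jobs that reveal signals as they run.
It covers out-tree precedence constraints by giving each task the total weight of its job and that job's successors.

We imagine that the whole forest of tasks is drawn in advance, so that two policies can be run on the same forest.
Given the history of either one, the subtrees below its available tasks are independent and have their original distributions.
A task counts as its own ancestor and descendant, and $w(A)$ is the total weight of a set $A$ of tasks.

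\subsection{The Gittins Index}

Let $r(s)=w(s)-\E\sum_cw(c)\ge0$, where $c$ ranges over the children of a task of type $s$.
For a price $\rho\ge0$ per step, define by backward induction
\begin{equation}\label{eq:index}
Q_\rho(s)=r(s)-\rho+\E\sum_cV_\rho(c),\qquad V_\rho(s)=\max\{0,Q_\rho(s)\}.
\end{equation}
By induction, $Q_0(s)=V_0(s)=w(s)$, and $Q_\rho(s)$ is continuous in $\rho$ and decreases strictly to $-\infty$.

\begin{definition}
The \emph{index} $\sigma(s)>0$ is the unique $\rho$ with $Q_\rho(s)=0$.
\end{definition}

This is the usual Gittins index, the best ratio of expected weight removed to expected steps, but we only use \eqref{eq:index}.
Each $V_\rho(s)$ is piecewise linear in $\rho$, with breakpoints only at indices of types.
All indices can therefore be computed in polynomial time.
We apply $w$, $\sigma$ and $V_\rho$ to tasks as well as to types.

\section{Initial Attempts}\label{sec:attempts}

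The known solutions for linear costs and for deterministic sizes each suggest a class of policies.
Neither class can give our main result.

\subsection{Index Rules}

An \emph{index rule} gives each unfinished job a priority that depends only on its weight, its size distribution, its attained service, the current time and $f$.
It runs a job of highest priority, breaking ties by smallest job number.
Examples include the Gittins rule, the generalized $c\mu$ rule and Whittle-type rules.

\begin{proposition}\label{prop:index}
Every index rule has approximation ratio $\Omega(\sqrt n)$, even for deterministic sizes.
\end{proposition}

\begin{proof}
Let $f(t)=1$ for $t>M^2$ and $f(t)=0$ otherwise.
Job $1$ has weight $M$ and size $M^2$.
First add one job of weight and size $1$.
The optimal cost is $1$, and the rule pays at least $M$ unless it runs job $1$ in each of the first $M^2$ steps.
If it does so, use $M^2$ copies of the small job instead.
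The priorities are the same, so the rule again runs job $1$ first and pays $M^2$.
Running the small jobs first costs $M$.
\end{proof}

So light jobs should wait when they are few and go first when they are many.
A good policy has to take their total weight into account.

\subsection{Nonpreemptive Policies}

The universal solution of \cite{epstein} never interrupts a job.
With random sizes this fails, even if the order is adaptive and the competitor is also forbidden to preempt.

\begin{proposition}\label{prop:nonpreemptive}
For each $n\ge2$ there are $n$ unit-weight jobs with the following property.
For every nonpreemptive policy \Alg{}, possibly randomized, there are a time $t$ and a nonpreemptive policy $\pi$ with $\E W^{\Alg}(t)\ge\frac n8\E W^\pi(t)>0$.
\end{proposition}

\begin{proof}
Let $\delta=1/(2n)$.
Job $i$ is \emph{long}, with size $2^in$, with probability $\delta^i$, and otherwise has size $1$.
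Put $t_i=(2^i-1)n$.
This is enough time for all jobs if no job $j\ge i$ is long, and not enough for job $i$ if it is long.
The policy $\pi$ that runs job $i$ last therefore has
\[
0<\E W^\pi(t_i)\le\delta^i+n\sum_{j>i}\delta^j\le2\delta^i .
\]
Consider the order in which \Alg{} starts the jobs when none is long, listing jobs it never starts at the end.
For some $i$, the expected number of jobs from $i$ onward is at least $n/2$.
With probability at least $\delta^i/2$, job $i$ is the only long job.
In that case \Alg{} behaves in the same way until it starts $i$, so all jobs from $i$ onward are unfinished at time $t_i$.
Hence $\E W^{\Alg}(t_i)\ge n\delta^i/4$.
\end{proof}

\section{Capped Values for Unfinished Work}\label{sec:capped}

Two policies that have worked equally long have processed equally many tasks.
To compare their unfinished weights, we spread the weight of each available task over the work that lies below it.

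\begin{definition}
Let $A$ be a set of tasks, none an ancestor of another, and let $T(A)$ be the set of their descendants.
The \emph{capped value} $\kappa_A(u)$ of $u\in T(A)$ is the smallest index on the path from $A$ to $u$, endpoints included.
The \emph{capped weight} of $A$ is
\[
F(A)=\sum_{u\in T(A)}\kappa_A(u).
\]
\end{definition}

In this section the types of the tasks in $A$ are fixed, and expectations are over the subtrees below them.
We write $x^+=\max\{x,0\}$.

\subsection{Amortization}

\begin{lemma}\label{lem:mean}
For every $\rho\ge0$,
\[
\E\sum_{u\in T(A)}(\kappa_A(u)-\rho)^+=\sum_{v\in A}V_\rho(v).
\]
In particular, $\E F(A)=w(A)$.
\end{lemma}

\begin{proof}
By linearity we may take $A$ to be one task of type $s$.
Let $N_\rho(s)$ be the expected number of its descendants with capped value above $\rho$.
Then
\[
N_\rho(s)=\mathbf 1\{\sigma(s)>\rho\}\Bigl(1+\E\sum_cN_\rho(c)\Bigr).
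\]
By \eqref{eq:index}, $-\frac{d}{d\rho}V_\rho(s)$ satisfies the same recursion whenever $\rho>0$ is not an index.
So the two agree at all but finitely many $\rho$.
Since $V_\rho(s)=0$ for large $\rho$, we get $V_\rho(s)=\int_\rho^\infty N_x(s)\,dx$, which is the claim.
\end{proof}

\subsection{An Exponential Tail}

We will need to truncate capped weights, so the mean alone is not enough.
However heavy-tailed the sizes are, a capped weight is no more variable than an exponential random variable, in the following sense.

\begin{lemma}\label{lem:tail}
If $A\ne\emptyset$, then $\E(F(A)-x)^+\le w(A)\,e^{-x/w(A)}$ for all $x\ge0$.
\end{lemma}

\begin{proof}
Process $T(A)$ in breadth-first order, adding up the capped values.
Stop just before a task whose capped value would take the sum above $x$.
This is a stopping time, because the capped value of a task is known once the task is available.
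We stop in this way exactly when $F(A)>x$.

Let $A'$ be the set of tasks available when we stop.
The sum so far is at most $x$, and $\kappa_A\le\kappa_{A'}$ on $T(A')$, so $F(A)-x\le F(A')$.
By Lemma~\ref{lem:mean}, the conditional expectation of $F(A')$ is $w(A')\le w(A)$.
Thus the Lipschitz function $g(x)=\E(F(A)-x)^+$ satisfies
\[
g(x)\le w(A)\Pr[F(A)>x]=-w(A)\,g'(x)
\]
for almost all $x$.
So $g(x)e^{x/w(A)}$ is nonincreasing, and $g(0)=w(A)$.
\end{proof}

\begin{corollary}\label{cor:trunc}
\emph{(a)} $\E\max\{w(A),F(A)\}\le(1+1/e)\,w(A)$.\\
\emph{(b)} If $w(A)\ge h>0$, then $\E\min\{h,F(A)\}\ge(1-1/e)\,h$.
\end{corollary}

\begin{proof}
Write $w=w(A)$.
For (a), the left side equals $w+\E(F(A)-w)^+$.
For (b), the left side equals $w-\E(F(A)-h)^+\ge w(1-e^{-h/w})$, and this expression is increasing in $w$.
\end{proof}

\section{Approximation for General Costs}\label{sec:main}

\subsection{Scheduling with Shelves}

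The policy sets aside a \emph{shelf} of unpromising tasks at each scale of weight.

\begin{algdef}[Shelf Policy]\label{alg:shelf}
While tasks are available, do the following in each step.
\begin{itemize}
\item Empty all shelves, and sort the available tasks by increasing index, breaking ties in a fixed way.
\item Fill shelves $k\in\mathbb Z$ in increasing order.
To fill shelf $k$, go through the unshelved tasks of weight at most $2^k$ in sorted order, and place them on the shelf until its weight is at least $2^k$ or they run out.
\item Process the task that was shelved last.
\end{itemize}
\end{algdef}

A shelf is empty if $2^k$ is below the smallest weight, and all tasks are shelved once $2^k$ exceeds the total weight.
A step therefore takes time polynomial in the input size and the number of available tasks.
Shelf $k$ weighs less than $2\cdot2^k$, so
\begin{equation}\label{eq:shelves}
\text{the shelves numbered at most $k$ together weigh less than }4\cdot2^k.
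\end{equation}

From now on \Alg{} is the Shelf Policy.
For the next two lemmas, fix the forest, a time $t$, and a number $h=2^k$ with $4h\le W^{\Alg}(t)$.
Call a task \emph{light} if its weight is at most $h$, and \emph{heavy} otherwise.
Let $X$ be the set of tasks processed by \Alg{} by time $t$.
Since $W^{\Alg}(t)>0$, we have $|X|=t$.

\begin{lemma}\label{lem:reserve}
Suppose $X$ contains a light task, and let $\rho$ be the smallest index of a light task in $X$.
Let $J$ be the set of tasks of index at most $\rho$ that are available to \Alg{} at time $t$.
Then $w(J)\ge h$.
\end{lemma}

\begin{proof}
Among the first $t$ steps, consider the last in which \Alg{} processed a light task $u$ of index $\rho$.
At the start of that step the available weight was at least $4h$.
By \eqref{eq:shelves}, some task was placed above shelf $k$.
Hence $u$, which was shelved last, was placed above shelf $k$.

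Since $u$ was eligible for shelf $k$, that shelf reached weight $h$ before $u$ was considered.
Its tasks are light and have index at most $\rho$.
By the choice of $\rho$ and of the step, none of them has been processed by time $t$.
So they all belong to $J$.
\end{proof}

The next lemma is the core of the proof.
A competitor can work on $J$ only by skipping tasks that \Alg{} processed.
Skipping a heavy task leaves weight more than $h$, and skipping a light task costs at least as much capped value as one step on $J$ can remove.

\begin{lemma}\label{lem:compare}
Run any policy $\pi$ on the same forest, and let $B$ be its set of available tasks at time $t$.
\begin{enumerate}
\item[(a)] If $X$ contains no light task, then $w(B)\ge h$.
\item[(b)] Otherwise, with $J$ as in Lemma~\ref{lem:reserve}, either $w(B)\ge h$ or $F(B)\ge F(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the set of tasks processed by $\pi$ by time $t$.
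Both $X$ and $Y$ are closed under taking ancestors, and $T(B)$ is exactly the complement of $Y$.
Since $|Y|\le t=|X|$,
\begin{equation}\label{eq:count}
|Y\setminus X|\le|X\setminus Y|.
\end{equation}
If $X\setminus Y$ contains a heavy task, then its ancestor in $B$ is heavy too, and $w(B)>h$.
So assume that all tasks in $X\setminus Y$ are light.

In case (a), this means $X\setminus Y=\emptyset$.
Then $X=Y$ by \eqref{eq:count}, and $w(B)=W^{\Alg}(t)\ge h$.

In case (b), every task in $X\setminus Y$ has index at least $\rho$.
The set $T(J)$ is disjoint from $X$, and $\kappa_J\le\rho$ on $T(J)$.
We bound $\kappa_B$ on two disjoint subsets of $T(B)$.
\begin{itemize}
\item If $u\in X\setminus Y$, then the path from $B$ to $u$ lies in $X\setminus Y$.
So $\kappa_B(u)\ge\rho$.
\item If $u\in T(J)\setminus Y$, then each task on the path from $B$ to $u$ lies either on the path from $J$ to $u$ or in $X\setminus Y$.
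In both cases its index is at least $\kappa_J(u)$.
So $\kappa_B(u)\ge\kappa_J(u)$.
\end{itemize}
Finally, $T(J)\cap Y\subseteq Y\setminus X$, so \eqref{eq:count} gives
\[
F(B)\;\ge\;\rho\,|X\setminus Y|+\sum_{u\in T(J)\setminus Y}\kappa_J(u)
\;\ge\;\rho\,|T(J)\cap Y|+\sum_{u\in T(J)\setminus Y}\kappa_J(u)\;\ge\;F(J).\qedhere
\]
\end{proof}

\subsection{Main Positive Result}

\begin{theorem}\label{thm:main}
The Shelf Policy is $8\frac{e+1}{e-1}$-universal.
\end{theorem}

\begin{proof}
Fix a time $t$ and a policy $\pi$, and run \Alg{} and $\pi$ on the same random forest.
Let $B$ be the set of tasks available to $\pi$ at time $t$, and put
\[
G=\max\{w(B),F(B)\}.
\]
We estimate $\E G$ twice, conditioning on the history of one policy at a time.

First condition on the history of $\pi$ up to time $t$.
This fixes $B$ and reveals nothing below it, so Corollary~\ref{cor:trunc}(a) gives
\begin{equation}\label{eq:upper}
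\E G\le(1+1/e)\,\E W^\pi(t).
\end{equation}

Now condition instead on the history $\mathcal H$ of \Alg{} up to time $t$.
If $W^{\Alg}(t)>0$, let $h$ be the integer power of two with $4h\le W^{\Alg}(t)<8h$.
The history fixes $h$ and $X$.
If $X$ has no light task, then $G\ge h$ by Lemma~\ref{lem:compare}(a).
Otherwise the history fixes $J$ and reveals nothing below it.
We have $w(J)\ge h$ by Lemma~\ref{lem:reserve}, and $G\ge\min\{h,F(J)\}$ by Lemma~\ref{lem:compare}(b), so Corollary~\ref{cor:trunc}(b) applies.
In both cases $\E[G\mid\mathcal H]\ge(1-1/e)h$.
Therefore
\[
\E[G\mid\mathcal H]\ge(1-1/e)\,W^{\Alg}(t)/8,
\]
which also holds when $W^{\Alg}(t)=0$.
Take expectations and combine with \eqref{eq:upper}.
\end{proof}

The proof never estimates the probability of a history, which is why rare events cause no difficulty.

\paragraph{Extension to unreliable machines.}
Suppose the machine completes its $t$-th step at real time $\tau_t$, where $0=\tau_0\le\tau_1\le\cdots$ is an arbitrary random sequence independent of the jobs.
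Given this sequence, $t\mapsto f(\tau_t)$ is another nondecreasing cost function.
Theorem~\ref{thm:main} and \eqref{eq:cost} then give the following.

\begin{corollary}
For every nondecreasing $f\ge0$, the Shelf Policy is a $17.32$-approximation for $\E\sum_jw_jf(C_j)$.
This holds on an unreliable machine, even against policies that know the machine's behavior in advance.
\end{corollary}

\paragraph{Remark.}
For ordinary jobs, the support points of the sizes may be given in binary.
If a step cannot finish the job, then \eqref{eq:index} shows that it raises the job's index.
Raising the index of the task shelved last leaves the shelving unchanged.
So the policy makes new decisions only at support points.
The indices there are given by \eqref{eq:index} with $-\rho$ replaced by $-\ell\rho$, where $\ell$ is the distance to the next support point.

\subsection{Seconds?}\label{sec:seconds}

With a constant factor in hand, we may ask for more.
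A policy that knows $f$ is not subject to the lower bound of $4$, and for power costs it can be nearly optimal.

\begin{theorem}\label{thm:ptas}
Fix $p>0$ and $\eps>0$.
For ordinary jobs given by probability vectors, there is a randomized polynomial-time policy with $\E\sum_jw_jC_j^p\le(1+\eps)\,\Opt$, where $\Opt$ is the optimal expected cost.
\end{theorem}

The proof is in Appendix~\ref{app:ptas}.
It uses Lemma~\ref{lem:tail} to replace the jobs of small weight by a deterministic curve, and treats the others by dynamic programming.

We may also ask for a constant factor in a larger model.
Here the answer is negative in three directions.

\begin{theorem}\label{thm:hard}
Fix an integer $c\ge1$.
Unless $\mathrm P=\mathrm{NP}$, no deterministic polynomial-time policy is a $2^{n^c}$-approximation for any of the following problems, even with sizes in unary.
\begin{enumerate}
\item[(a)] Minimize the expected weight of late jobs on one machine, where job $j$ has its own due date $d_j$.
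\item[(b)] Minimize the expected number of jobs that miss a common due date on two identical machines.
Jobs may migrate but may not use both machines at once.
\item[(c)] Minimize $\E W(T)$ for a given time $T$ in the task model with $n$ initial tasks, when children may weigh more than their parent.
\end{enumerate}
\end{theorem}

\paragraph{Intuition.}
Suppose some jobs are too important to risk.
Before spending time on a minor job with an early due date, a policy must first make sure that the important jobs will still fit.
It can learn this only by finishing some of them, and choosing which ones to finish is a partition problem.
In (b) and (c), rare long continuations simulate the individual due dates.
The proof is in Appendix~\ref{app:hard}.

\section{Discussion}

\paragraph{Summary.}
No index rule gives a constant approximation for general costs.
Combining the Gittins index with one reserve per scale of weight does, and a single policy works for all costs.
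The result depends on having one machine and one shape of cost shared by all jobs.
If either condition is dropped, even exponential approximation is NP-hard.

\subsection{Future Directions}

We have not determined the best constant.
For deterministic universal policies it lies between $4$ and $17.32$.
When $f$ is known, the remaining question is whether Theorem~\ref{thm:ptas} extends beyond power costs.

\begin{openprob}
Does minimizing $\E\sum_jw_jf(C_j)$ have a polynomial-time approximation scheme when $f$ is part of the input?
\end{openprob}

\paragraph{Extensions.}
Release dates are a natural next step.
They can force a policy to use up its reserves early, so Lemma~\ref{lem:reserve} no longer applies.
Also, Proposition~\ref{prop:nonpreemptive} leaves open whether the best nonpreemptive policy for a known $f$ can be approximated within a constant.

\appendix

\section{The Approximation Scheme for Power Costs}\label{app:ptas}

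We first approximate any cost function additively.

\begin{lemma}\label{lem:additive}
Fix $\delta>0$.
Given ordinary jobs, possibly partly processed, of total weight $W$, and numbers $c_0,\dots,c_T\ge0$, there is a policy that never idles while a job is unfinished and whose value of $\sum_tc_t\E W(t)$ exceeds the minimum by at most $\delta W\sum_tc_t$.
It runs in time polynomial in the input size and $T$.
\end{lemma}

\begin{proof}
Scale so that $W=1$.
For a constant $\eta$ chosen below, call a job \emph{small} if its weight is at most $\eta$, and \emph{big} otherwise.
Let $L$ be the set of current tasks of the small jobs, and write $\kappa=\kappa_L$.
Define
\[
S(\rho)=\sum_{u\in T(L)}(\kappa(u)-\rho)^+,\qquad V(\rho)=\E S(\rho)=\sum_{v\in L}V_\rho(v),
\]
\[
a(z)=\min_{\rho\ge0}\{\rho z+S(\rho)\},\qquad g(z)=\min_{\rho\ge0}\{\rho z+V(\rho)\}.
\]
Here $a(z)$ is the sum of the $z$ largest capped values, or of all of them if there are fewer than $z$.
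The function $g$ is deterministic and computable in polynomial time.

We have $\sup_z|a(z)-g(z)|\le\Delta$, where $\Delta=\sup_\rho|S(\rho)-V(\rho)|$.
Integrating Lemma~\ref{lem:tail} gives $\E F(\{v\})^2\le2w(v)^2$.
By independence, $\operatorname{Var}S(\rho)\le2\eta$ for every $\rho$.
Both $S$ and $V$ are nonincreasing and vanish beyond the largest index, and $V$ is continuous with $V(0)\le1$.
Comparing them at $N+1$ points, between which $V$ drops by at most $1/N$, gives
\[
\E\Delta\le1/N+(N+1)\sqrt{2\eta}.
\]
Choose $N$, and then $\eta$, so that $2\E\Delta+\eta\le\delta$.

Consider any policy.
Let $Z_t$ be the number of steps it gives to small jobs by time $t$, and let $L_t$ be the set of their available tasks.
By Lemma~\ref{lem:mean},
\begin{equation}\label{eq:small}
\E w(L_t)=\E F(L_t)\ge\E\sum_{u\in T(L_t)}\kappa(u)\ge w(L)-\E a(Z_t).
\end{equation}

Call a policy \emph{greedy} if each step given to small jobs processes the available small task with the largest $\kappa$, with ties broken by job number.
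If no small job is left, the step is idle but still counts in $Z_t$.
Since $\kappa$ is nonincreasing along each job, the last inequality of \eqref{eq:small} is then an equality.
Moreover, at most one task $v\in L_t$ has $\kappa(v)\ne\sigma(v)$: such a task has the same capped value as its parent, so it is chosen in the next small step.
Below all other tasks of $L_t$ we have $\kappa=\kappa_{L_t}$.
The first inequality of \eqref{eq:small} therefore loses at most $\eta$.

Now replace the weight of the small jobs at time $t$ by $w(L)-g(Z_t)$.
This gives a Markov decision process whose state consists of $t$, $Z_t$ and the states of at most $1/\eta$ big jobs.
Solve it by dynamic programming, and carry out its small steps greedily.
Any policy for the original problem induces a randomized policy for this process, because small jobs are independent of big ones.
By \eqref{eq:small} and its near-equality for greedy policies, we lose at most $(2\E\Delta+\eta)\sum_tc_t$.

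Finally, when this plan idles or requests a unit of work that has already been done, process any unfinished job instead.
Report that outcome to the plan only when it requests that unit.
This can only decrease the unfinished weight.
\end{proof}

We apply the lemma on geometrically growing periods with a random shift.
Such decompositions of time are standard in deterministic approximation schemes, for example \cite{afrati}.

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Assume $\eps\le1$.
Let $M\ge2$ be an integer chosen below, and draw $u$ uniformly from $\{0,\dots,M-1\}$.
Put $b_0=0$ and $b_k=2^{u+(k-1)M}$ for $k\ge1$.
From time $b_k$ to time $b_{k+1}$, apply Lemma~\ref{lem:additive} to the objective
\[
\Phi_k=\sum_{2b_k\le s<b_{k+1}}\bigl((s+1)^p-s^p\bigr)W(s)+2(2b_{k+1})^p\,W(b_{k+1}),
\]
with $\delta=\eps/(3\cdot2^{(M+1)p})$.
(Irrational coefficients can be rounded within this error allowance.)
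The policy never idles, so the periods that it uses have polynomial length.

The coefficients of $\Phi_k$ sum to at most $3(2b_{k+1})^p$.
The additive error is thus at most $\eps W(0)\le\eps\,\Opt$ for $k=0$, and at most $(2b_k)^pW(b_k)$ for $k\ge1$.
The times $b_k\le s<2b_k$ contribute at most $(2b_k)^pW(b_k)$ to \eqref{eq:cost}, so
\begin{equation}\label{eq:periods}
\sum_jw_jC_j^p\le\sum_{k\ge0}\Phi_k-\sum_{k\ge1}(2b_k)^pW(b_k).
\end{equation}

Let $W^*$ be the unfinished weight of an optimal policy on the same sizes.
One feasible policy for period $k$ replays the optimal policy from its beginning, and idles whenever the requested work has already been done.
Its unfinished weight at time $s$ is at most $W^*(s-b_k)$.
Let $\Phi_k^*$ be $\Phi_k$ with each $W(s)$ replaced by $W^*(s-b_k)$.
The last sum in \eqref{eq:periods} absorbs the additive errors for $k\ge1$, and we obtain
\[
\E\sum_jw_jC_j^p\le\eps\,\Opt+\E\sum_k\Phi_k^*.
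\]

Consider a job $j$ that the optimal policy finishes at time $C$, and let $b$ be the largest $b_k$ below $2C$.
The job contributes to the term $s$ in the sum defining $\Phi^*_k$ only if $b_k\le s-b_k<C$, which implies $s<C+b$.
It contributes to the final term only if $b_{k+1}-b_k<C$, which implies $b_{k+1}\le b$.
Its total contribution is therefore at most $w_jC^p\,\psi(b/C)$, where
\[
\psi(x)=(1+x)^p+\frac{2(2x)^p}{1-2^{-p}}.
\]
Choose an integer $i\ge1$ with $\psi(2^{-i})\le1+\eps$.
The interval $(2^{-i}C,2C)$ contains at most $i+1$ powers of two.
Each is one of the $b_k$ with probability at most $1/M$, and $C$ is independent of $u$.
For large $M$ we get
\[
\E[\psi(b/C)\mid C]\le1+\eps+\psi(2)(i+1)/M\le1+2\eps.
\]
The expected cost is at most $(1+3\eps)\,\Opt$, and rescaling $\eps$ completes the proof.
\end{proof}

\section{Hardness Proofs}\label{app:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
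We reduce from \textsc{3-Partition}, which is strongly NP-complete \cite{gj}.
The input consists of integers $a_1,\dots,a_{3m}\in(A/4,A/2)$ with sum $mA$.
The question is whether they can be split into $m$ groups, each of sum $A$.
Let $\delta=2^{-(4m+1)^c}/(100m^2)$.
In each part we show that, if a partition exists, then a policy with the stated ratio exhibits one on a particular realization.
Simulating the policy on that realization then decides \textsc{3-Partition} in polynomial time.

\paragraph{(a) Individual due dates.}
There are $n=4m$ jobs.
\emph{Item} $i$ has due date $D=2mA$ and weight $\delta^{-3m}$.
It is \emph{long}, of size $2a_i$, with probability $\delta$, and otherwise \emph{short}, of size $a_i$.
\emph{Marker} $k\in\{1,\dots,m\}$ has size $A$, due date $2kA$ and weight $1$.

Suppose a partition exists.
Let $\pi_0$ run group $1$, marker $1$, group $2$, marker $2$, and so on, without preemption.
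Once an item turns out to be long, $\pi_0$ finishes all items before the remaining markers.
If $k$ markers are done at that point, then $k$ groups were short, so the items finish by time $2kA+2(m-k)A=D$.
If all items are short, no job is late.
The expected cost of $\pi_0$ is thus at most $m\cdot3m\delta$.

A $2^{n^c}$-approximation then has expected cost below $1/2$.
We claim that any deterministic policy with expected cost below $1/2$ exhibits a partition when all items are short.
In that run, let $s(t)$ be the total size of the items finished by time $t$, and let $x(t)$ be the number of steps up to time $t$ not spent on items.

First, $x(t)\le s(t)$ whenever some item is unfinished.
To see this, consider the realization in which the items finished by time $t$ are short and all others are long.
It has probability at least $\delta^{3m}$, and the policy cannot tell it from the all-short run up to time $t$.
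In it, the last item finishes no earlier than $x(t)+s(t)+2(mA-s(t))$.
If $x(t)>s(t)$, this exceeds $D$, and the expected cost is at least $1$.

Second, all markers are on time in the all-short run, since that run has probability at least $1/2$.
For $k<m$ this gives $x(2kA)\ge kA$, and hence $s(2kA)\le kA$.
Some item is then unfinished, so $s(2kA)\ge x(2kA)\ge kA$.
The sets of items finished by the times $2kA$ are therefore nested, with sums exactly $kA$.
This yields a partition and proves the claim.

For the other two parts, we keep the notation $P_j,d_j,w_j$ for this instance.
Let $L=3mA$, which bounds its total size, and let $T=2L$.

\paragraph{(b) Two machines.}
Add a job $0$ with $P_0=d_0=L$ and $w_0=\delta^{-3m}$.
Let $\Omega=\sum_{j\ge0}w_j$ and $\eta=\delta/((4m+1)\Omega^2)$.
In the new instance every job has weight $1$ and due date $T$.
Job $j$ has size $P_j$, plus a \emph{tail} of length $T-d_j$ that is present independently with probability $\eta w_j$.

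Suppose a partition exists.
Run $\pi_0$ on the first machine and job $0$ on the second.
If the second machine is free at time $L$, it takes over all jobs not yet started.
With no tail, or a tail only on job $0$, nothing is late.
With a tail only on job $j\ne0$, only $j$ can be late, and only if it is late under $\pi_0$ in (a).
Two or more tails occur with probability at most $(\eta\Omega)^2$.
The expected cost is thus at most $\eta(3m^2+1)\delta$, and a $2^{n^c}$-approximation has expected cost below $\eta/4$.

For such a policy, let $C_j$ be the completion time of $j$ when no job has a tail.
If only $j$ has a tail, the run is the same until time $C_j$, so $j$ misses $T$ whenever $C_j>d_j$.
The probability that only $j$ has a tail is at least $\eta w_j/2$.
Hence
\[
\sum_{j\ge0}w_j\Pr[C_j>d_j]<1/2.
\]
Every realization of the sizes $P_j$ has probability at least $\delta^{3m}=1/w_0$, so $C_0\le L$ always.
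In runs without tails, job $0$ therefore occupies a machine in each of the first $L\ge D$ steps.
During those steps the other jobs follow a one-machine policy for (a) with expected cost below $1/2$, and the claim applies.

\paragraph{(c) Increasing weights.}
Use the $n=4m$ jobs of (a), and let $\eta=\delta/\sum_jw_j$.
Job $j$ becomes a chain of $P_j$ tasks of weight $\delta$.
With probability $\eta$, its last task is followed by a tail of $T-d_j$ tasks of weight $w_j$.

Suppose a partition exists.
Follow $\pi_0$ until a tail appears, and from then on process only that tail.
This gives
\[
\E W(T)\le\eta\sum_j\bigl(w_j\Pr[j\text{ is late under }\pi_0]+n\delta\bigr)\le19m^2\eta\delta.
\]
So a $2^{n^c}$-approximation has $\E W(T)<\eta/4$.

For such a policy, define $C_j$ from the run without tails as before, and condition on the sizes $P_j$.
If $d_j<C_j\le T$, then job $j$ contributes $w_j$ to $W(T)$ when it alone has a tail, which has probability at least $\eta/2$.
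If $C_j>T$, it contributes $\delta\ge\eta w_j$ when there is no tail, which has probability at least $1/2$.
Hence $\sum_jw_j\Pr[C_j>d_j]<1/2$, and the claim from (a) applies again.
\end{proof}

\end{document}
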